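\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Consecutive integers whose reciprocals have the same period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{epp}{The equal period problem}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbf{R}}
\newcommand\I{\mathcal{I}}
\newcommand\U{\mathcal{U}}
\newcommand\lcm{\mathrm{lcm}}
\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Let $\ell_g(n)$ be the length of the period of $1/n$ in base $g$. In 1958,
Schinzel conjectured that $\phi(n)=\phi(n+k)$ has infinitely many solutions for
every $k$. We prove the corresponding statement about $\ell_g$ for a positive
proportion of all bases: \emph{There is a constant $C$ such that every positive
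integer $h$ has a multiple $g\le Ch$ for which, whatever the value of $k\ge 1$,
the equation $\ell_g(n)=\ell_g(n+k)$ has infinitely many solutions.} We also show
that for every base and every $m$, infinitely many intervals of bounded length
contain $m$ integers whose reciprocals have the same period. The proofs are
unconditional.
\end{abstract}

\maketitle

\section{Introduction}

For integers $g\ge2$ and $n\ge1$, let $\ell_g(n)$ be the multiplicative order of
$g$ modulo the largest divisor of $n$ that is coprime to $g$. This is the length
of the repeating block in the base $g$ expansion of $1/n$. Our subject is the
following question.

\begin{epp}
Fix $g\ge 2$. Is it true that for every $k\ge1$, there are infinitely many $n$
with $\ell_g(n)=\ell_g(n+k)$?
\end{epp}

We have not found it in print in this form, but it belongs to a well-studied
family. For the divisor function, the answer is yes, by work of Heath-Brown
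\cite{HB84} for $k=1$ and of Pinner \cite{pinner} in general. For Euler's
function, an affirmative answer was conjectured by Schinzel \cite{schinzel}. Ford
\cite{ford} used the Maynard--Tao theorem to prove this for all multiples of an
explicit even number, but his method reaches no odd $k$. Luca and Pomerance
\cite{LP} treated the order of appearance in the Fibonacci sequence, for all even
$k$ and many odd $k$. The local behavior of Carmichael's function was studied by
Doyon and Luca \cite{DL}.

For $\ell_g$, a few cases follow from algebraic identities. For instance, if
$g=h^2$ with $h\ge 3$ odd, then for odd $j\ge3$ the consecutive integers
$(h^j-1)/2$ and $(h^j+1)/2$ both have period $j$. Perfect powers have density
zero, however. Our main theorem solves the problem for a set of bases of positive
lower density.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Every positive
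integer $h$ has a multiple $g$, with $2\le g\le Ch$, such that for every $k\ge1$,
\[ \ell_g(n)=\ell_g(n+k)\quad\text{for infinitely many $n$.} \]
In particular, the bases $g$ with this property have positive lower density.
\end{thm}

When $k=1$, the base can also be taken to be squarefree and coprime to $n(n+1)$.

\begin{thm}\label{thm:squarefree}
There is an absolute constant $C'$ such that any set of $C'$ primes has a
nonempty subset whose product $g$ has the following property. For infinitely many
$n$, we have $\gcd(g,n(n+1))=1$, and $g$ has the same multiplicative order modulo
$n$ and modulo $n+1$.
\end{thm}

These results fall short of a solution for every base. In particular, they say
nothing about $g=10$ and $k=1$. In the last section we prove a statement that
does hold for every base: there are arbitrarily large clusters of integers with a
common period (Theorem \ref{thm:clusters}).

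The main difficulty is to control the order of $g$ modulo the primes produced by
the Maynard--Tao sieve. Pollack \cite{pollack} did this under the Generalized
Riemann Hypothesis. Baker and Pollack \cite{BP} did it unconditionally, in the
style of Gupta and Murty \cite{GM}, by letting the base vary in a large finite
set. We never determine the orders. Instead we produce many primes $a_iu+1$ while
keeping the number of divisors of $u$ below an absolute constant. The part of the
order that divides $u$ must then repeat. The parts dividing the $a_i$ are removed
by the choice of base.

\subsection*{Notation}
The letters $p$ and $q$ are reserved for primes. We write $\tau(n)$ for the number
of divisors of $n$, and $[d,e]$ for $\lcm(d,e)$. Asymptotic notation refers to
$x\to\infty$, with the linear forms and the smooth functions held fixed unless we
say otherwise. We use freely that $\ell_g(n)\mid\phi(n)$ and that
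\begin{equation}\label{eq:lcm}
\ell_g(nn')=\lcm(\ell_g(n),\ell_g(n'))\qquad\text{when $\gcd(n,n')=1$.}
\end{equation}

\section{Preparatory results}

\subsection{Sets whose differences divide their elements}
The first lemma is due to Heath-Brown \cite{HB84}. It was combined with the
Maynard--Tao theorem by Banks, Pollack, and Pomerance \cite{BPP}.

\begin{lem}\label{lem:HB}
For every $r\ge1$, there are positive integers $b_1<\dots<b_r$ such that
$b_j-b_i$ divides both $b_i$ and $b_j$ whenever $i<j$.
\end{lem}

\begin{proof}
For $r=1$, take $b_1=1$. If $b_1,\dots,b_r$ have the property and $b$ is their
product, then $b,b+b_1,\dots,b+b_r$ have it too.
\end{proof}

\subsection{Smoothed divisor sums}
Let $x$ be large, and put
\[ D:=\log\log\log x,\qquad W:=\prod_{p\le D}p,\qquad
B:=\frac{\phi(W)}{W}\log x. \]
By a \emph{cutoff} we mean a smooth function $F\colon\R\to\R$ that vanishes on
$[1,\infty)$. A family of cutoffs is \emph{bounded} if, for each $j\ge0$, their
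$j$th derivatives are uniformly bounded on $[-1,1]$. For cutoffs $F$ and $G$, write
\[ \lambda_F(n):=\sum_{d\mid n}\mu(d)F\Big(\frac{\log d}{\log x}\Big),\qquad
\langle F,G\rangle:=\int_0^\infty F'(t)G'(t)\diff t. \]
The next estimate is essentially \cite[Lemma 4.1]{polymath}. We repeat the
argument because we need uniformity in the cutoffs.

\begin{lem}\label{lem:euler}
Fix $s\ge1$. Let $F_1,\dots,F_s,G_1,\dots,G_s$ be cutoffs, and let $P$ be either
$1$ or a prime exceeding $D$. Let $\rho(n)$ be either $n$ or $\phi(n)$. Then
\begin{equation}\label{eq:euler}
\sideset{}{'}\sum_{\substack{d_1,\dots,d_s\\ e_1,\dots,e_s}}\
\prod_{i=1}^{s}\frac{\mu(d_i)\mu(e_i)}{\rho([d_i,e_i])}
F_i\Big(\frac{\log d_i}{\log x}\Big)G_i\Big(\frac{\log e_i}{\log x}\Big)
=\Big(\prod_{i=1}^{s}\langle F_i,G_i\rangle+o(1)\Big)B^{-s},
\end{equation}
where the dash means that $[d_1,e_1],\dots,[d_s,e_s]$ and $WP$ are pairwise
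coprime. The estimate is uniform in $P$, and for cutoffs in a bounded family.
\end{lem}

\begin{proof}
Multiply each cutoff by $e^t$ and by a fixed smooth function that equals $0$ on
$(-\infty,-1]$ and $1$ on $[0,\infty)$. Fourier inversion then gives, for $t\ge0$,
\[ F_i(t)=\int_\R e^{-t(1+\mathrm{i}\xi)}f_i(\xi)\diff\xi,\qquad
G_i(t)=\int_\R e^{-t(1+\mathrm{i}\eta)}g_i(\eta)\diff\eta. \]
Here $f_i$ and $g_i$ decay faster than any power, uniformly over a bounded family.
Put $y_i:=(1+\mathrm{i}\xi_i)/\log x$ and $z_i:=(1+\mathrm{i}\eta_i)/\log x$. By
absolute convergence, the left side of \eqref{eq:euler} is the integral of
$K\prod_i f_i(\xi_i)g_i(\eta_i)$ over $\R^{2s}$, where
\[ K:=\prod_{p\nmid WP}\Big(1-\frac1{\rho(p)}\sum_{i=1}^{s}
\big(p^{-y_i}+p^{-z_i}-p^{-y_i-z_i}\big)\Big). \]
We always have $K\ll(\log x)^{3s}$. So the region where some $|\xi_i|$ or
$|\eta_i|$ exceeds $\sqrt{\log x}$ contributes $o(B^{-s})$.

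The factor of $K$ at $p$ equals
\[ \big(1+O(p^{-2})\big)\prod_{i=1}^{s}
\frac{(1-p^{-1-y_i})(1-p^{-1-z_i})}{1-p^{-1-y_i-z_i}}. \]
The product of the terms $1+O(p^{-2})$ over $p>D$ is $1+o(1)$. If $P>1$,
restoring the factor at $P$ multiplies $K$ by $1+O(1/D)$. Moreover, if $\Re z>0$
and $z\ll(\log x)^{-1/2}$, then
\[ \prod_{p\nmid W}(1-p^{-1-z})
=\frac1{\zeta(1+z)}\prod_{p\mid W}(1-p^{-1-z})^{-1}
=(1+o(1))\frac{W}{\phi(W)}\,z. \]
So in the remaining region,
\[ K=(1+o(1))B^{-s}\prod_{i=1}^{s}
\frac{(1+\mathrm{i}\xi_i)(1+\mathrm{i}\eta_i)}{2+\mathrm{i}\xi_i+\mathrm{i}\eta_i}. \]
The rapid decay of $f_i$ and $g_i$ lets us drop the $o(1)$ and restore the full
range of integration, with a total error of $o(B^{-s})$. Finally,
differentiating the Fourier representations, multiplying them, and integrating
over $t\ge 0$ shows that
\[ \int_\R\int_\R
\frac{(1+\mathrm{i}\xi)(1+\mathrm{i}\eta)}{2+\mathrm{i}\xi+\mathrm{i}\eta}
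f_i(\xi)g_i(\eta)\diff\xi\diff\eta=\langle F_i,G_i\rangle. \qedhere \]
\end{proof}

\subsection{Maynard's variational estimate}
For a real function $f\in L^2([0,1]^r)$, put
\[ I(f):=\int_{[0,1]^r}f^2,\qquad
J_j(f):=\int_{[0,1]^{r-1}}\Big(\int_0^1 f\diff t_j\Big)^2\prod_{i\ne j}\mathrm{d}t_i. \]
Maynard \cite[Proposition 4.3]{maynard} proved that for all large $r$, there is an
$f$ supported on the simplex $t_1+\dots+t_r\le1$ with $I(f)>0$ and
\begin{equation}\label{eq:maynard}
\sum_{j=1}^{r}J_j(f)>(\log r-2\log\log r-2)\,I(f).
\end{equation}
We use this in the following form.

\begin{lem}\label{lem:cutoffs}
Let $Y>0$. There are an integer $r$ and cutoffs $F_{\nu,i}$, where $1\le i\le r$
and $\nu$ runs over a finite set, with the following properties.
\begin{enumerate}
\item[(i)] Each $F_{\nu,i}$ vanishes on $[\theta_{\nu,i},\infty)$, where
$\theta_{\nu,i}>0$ and $\sum_i\theta_{\nu,i}\le\frac1{10}$ for every $\nu$.
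\item[(ii)] The numbers
\[ I:=\sum_{\nu,\nu'}\prod_{i=1}^{r}\langle F_{\nu,i},F_{\nu',i}\rangle,\qquad
J_j:=\sum_{\nu,\nu'}F_{\nu,j}(0)F_{\nu',j}(0)
\prod_{i\ne j}\langle F_{\nu,i},F_{\nu',i}\rangle \]
are nonnegative, and $J_1+\dots+J_r>YI$.
\end{enumerate}
\end{lem}

\begin{proof}
Shrinking the simplex by a factor of $10$ divides the ratio $\sum_jJ_j(f)/I(f)$ by
$10$. So by \eqref{eq:maynard}, for large $r$ there is an $f$ supported on
$t_1+\dots+t_r\le\frac1{10}$ with $\sum_jJ_j(f)>YI(f)$. The functionals $I$ and
$J_j$ are continuous on $L^2$. We may therefore assume that $f$ is a finite sum
$\sum_\nu\prod_if_{\nu,i}(t_i)$, where the $f_{\nu,i}$ are smooth and each product
is supported in a box inside this smaller simplex. Put
$F_{\nu,i}(t):=\int_t^\infty f_{\nu,i}$. Then (i) holds, while $I=I(f)$ and
$J_j=J_j(f)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:squarefree}}

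\subsection{The sieve input}
Both theorems rest on the following proposition, whose proof is postponed to
\S\ref{sec:sieve}.

\begin{prop}\label{prop:main}
There is an absolute constant $\delta>0$ for which the following holds. For each
$m\ge1$ there is an $r=r(m)$ such that, if $a_1,\dots,a_r$ are distinct positive
integers and the polynomial $u\prod_{i=1}^r(a_iu+1)$ has no fixed prime divisor,
then there are infinitely many positive integers $u$ for which
\begin{enumerate}
\item[(i)] every prime factor of $u$ exceeds $u^\delta$, and
\item[(ii)] at least $m$ of $a_1u+1,\dots,a_ru+1$ are prime.
\end{enumerate}
\end{prop}

It is well known that sieve weights of this type concentrate on almost primes
(see Pintz \cite{pintz} and \cite[Proposition 4.2]{polymath}), but there the
exponent depends on the number of forms. For us it is essential that $\delta$
does not depend on $m$. It follows from (i) that
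\[ \tau(u)\le T:=\lceil 2^{1/\delta}\rceil, \]
and we are free to take $m$ larger than $T$.

We always apply the proposition to the same forms. Given $m$, let $r=r(m)$, take
$b_1<\dots<b_r$ from Lemma \ref{lem:HB}, and put
\begin{equation}\label{eq:forms}
A:=(r+1)!\,b_1\cdots b_r,\qquad a_i:=A^2/b_i.
\end{equation}
The polynomial $u\prod_i(a_iu+1)$ has no fixed prime divisor. Indeed, if
$p\mid A$, then $p$ divides every $a_i$, and so $u=1$ is not a root modulo $p$. If
$p\nmid A$, then $p>r+1$, while there are at most $r+1$ roots modulo $p$. We record
the identity
\begin{equation}\label{eq:identity}
b_i(a_iu+1)=A^2u+b_i.
\end{equation}

\subsection{Choosing the base}
In this subsection we take $m=T+1$, so that $r$, $A$, and the $a_i$ are absolute
constants.

\begin{lem}\label{lem:character}
There are a finite abelian group $\Gamma$ and a completely multiplicative map
$\psi$ from the positive integers to $\Gamma$ with the following property. If
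$g\ge2$ and $\psi(g)=1$, then there are arbitrarily large primes $p$ and $q$, and
positive divisors $c$ and $c'$ of $A$, for which
\begin{equation}\label{eq:pair}
c'q-cp=1\qquad\text{and}\qquad \ell_g(p)=\ell_g(q).
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:main}, there are a set $\I$ of $T+1$ indices and an
infinite set $\U$ of positive integers such that, for all $u\in\U$, we have
$\tau(u)\le T$ and the numbers $p_i:=a_iu+1$ with $i\in\I$ are all prime.

For $u\in\U$ and $i\in\I$, choose a Dirichlet character $\chi_{i,u}$ modulo $p_i$
of order exactly $a_i$. Let $\Gamma$ be the product, over $i\in\I$, of the groups
of $a_i$th roots of unity. For $n\le u$, set
\[ \psi_u(n):=(\chi_{i,u}(n))_{i\in\I}\in\Gamma. \]
As $\Gamma$ is finite, a diagonal argument lets us replace $\U$ by an infinite
subset along which $\psi_u(n)$ is eventually constant for each fixed $n$. Call the
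eventual value $\psi(n)$. Then $\psi$ is completely multiplicative.

Suppose that $\psi(g)=1$, and let $u\in\U$ be large. For each $i\in\I$, we have
$\chi_{i,u}(g)=1$, so that $g$ is a nonzero $a_i$th power modulo $p_i$. Since
$p_i-1=a_iu$, it follows that $\ell_g(p_i)\mid u$. There are $T+1$ indices and at
most $T$ divisors of $u$. Hence $\ell_g(p_i)=\ell_g(p_j)$ for some $i<j$ in $\I$.
By Lemma \ref{lem:HB}, the numbers
\[ c:=\frac{b_i}{b_j-b_i},\qquad c':=\frac{b_j}{b_j-b_i} \]
are integers, and they divide $A$. By \eqref{eq:identity}, we have $c'p_j-cp_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $A\mid g$ and $\psi(g)=1$. Let $k\ge1$, and take a solution of
\eqref{eq:pair} with $p,q>kA$. Put $n:=kcp$, so that $n+k=kc'q$. Every prime factor
of $cc'$ divides $g$, and so $\ell_g(kc)=\ell_g(k)=\ell_g(kc')$. By \eqref{eq:lcm},
\[ \ell_g(n)=\lcm(\ell_g(k),\ell_g(p))=\lcm(\ell_g(k),\ell_g(q))=\ell_g(n+k). \]
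Since $p$ can be arbitrarily large, there are infinitely many such $n$.

It remains to find such a $g$ among the small multiples of a given $h$. The image
$H$ of $\psi$ is a nonempty multiplicatively closed subset of a finite group, and
so it is a subgroup. For each $\gamma\in H$, fix a positive integer $n_\gamma$ with
$\psi(n_\gamma)=\gamma$, and put $C:=A\max_\gamma n_\gamma$. Given $h$, take
\[ \gamma:=\psi(Ah)^{-1},\qquad g:=An_\gamma h. \]
Then $A\mid g$, $\psi(g)=1$, and $2\le g\le Ch$.

The map $h\mapsto g$ is at most $\#H$-to-one. Therefore at least
$\lfloor X/C\rfloor/\#H$ of the bases $g\le X$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squarefree}]
Let $N:=\phi(A)\cdot\#\Gamma$ and $C':=N+A$. A set of $C'$ primes contains $N$
primes $q_1,\dots,q_N$ that do not divide $A$. Two of the $N+1$ products
$q_1\cdots q_j$, with $0\le j\le N$, have the same residue modulo $A$ and the same
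image under $\psi$. Their quotient $g$ is a nonempty product of the $q_i$, with
$g\equiv1\pmod A$ and $\psi(g)=1$.

Take a solution of \eqref{eq:pair} with $p,q>gA$, and put $n:=cp$. Then $n+1=c'q$,
and $n(n+1)$ is coprime to $g$. Since $\ell_g(c)=\ell_g(c')=1$, we get
$\ell_g(n)=\ell_g(p)=\ell_g(q)=\ell_g(n+1)$.
\end{proof}

\begin{remark}
The diagonal argument gives no bound for the $n_\gamma$, so the constant $C$ is
ineffective. The constant $C'$ depends only on $A$ and $T$, and it could be
computed.
\end{remark}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:sieve}
We give the form $u$ a fixed share of the sieve level and let the other $r$ forms
divide up the rest. Weights that factor over groups of forms in this way were also
used by Tao and Ziegler \cite{TZ}.

Fix once and for all a cutoff $G$ that vanishes on $[\frac1{20},\infty)$ and has
$\langle G,G\rangle=1$. For $0<\sigma\le1$, put
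\[ G_\sigma(t):=\frac{G(t)-G(t+\sigma)}{\sigma}. \]
These functions vanish on $[\frac1{20},\infty)$. By the mean value theorem, they
form a bounded family of cutoffs. In particular,
$\langle G_\sigma,G_\sigma\rangle\le C_0$ for an absolute constant $C_0$. We fix
$\delta>0$ with
\begin{equation}\label{eq:delta}
\delta\le\tfrac1{40}\qquad\text{and}\qquad 4C_0\delta^2\le1.
\end{equation}
This choice does not involve $m$.

Now let $m$ be given, and take $r$ and the $F_{\nu,i}$ from Lemma
\ref{lem:cutoffs} with $Y=2m$. Write $L_0(u):=u$ and $L_i(u):=a_iu+1$ for
$1\le i\le r$. Choose $v$ so that $L_0(v)\cdots L_r(v)$ is coprime to $W$. For
large $x$, every prime dividing some $a_i$, or some $a_i-a_j$ with $i\ne j$,
divides $W$. So if $u\equiv v\pmod W$, then $L_0(u),\dots,L_r(u)$ and $W$ are
pairwise coprime.

In what follows, $u$ runs over the integers in $(x,2x]$ with $u\equiv v\pmod W$.
Let $Z(u)$ be the number of primes $p\le x^{2\delta}$ that divide $u$. Define
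\[ w(u):=\lambda_G(u)^2\Big(\sum_\nu\prod_{i=1}^{r}
\lambda_{F_{\nu,i}}(L_i(u))\Big)^2 \]
and, for $1\le j\le r$,
\[ S_1:=\sum_u w(u),\qquad
S_2^{(j)}:=\sum_{u:\ L_j(u)\text{ prime}}w(u),\qquad
S_3^{(j)}:=\sum_{u:\ L_j(u)\text{ prime}}Z(u)w(u). \]
We measure these sums against
\[ M:=\frac{x}{WB^{r+1}}=\frac{x}{\phi(W)B^r\log x}. \]

\subsubsection{The sum $S_1$}
Expand $w(u)$ as a sum over $\nu$ and $\nu'$ and over divisors $d_i$ and $e_i$ of
$L_i(u)$, for $0\le i\le r$. By the support conditions, each of $d_0\cdots d_r$
and $e_0\cdots e_r$ is at most $x^{3/20}$. Only tuples for which the $[d_i,e_i]$
and $W$ are pairwise coprime can occur. For such a tuple, $u$ is confined to a
single residue class modulo
\[ Q:=W\prod_{i=0}^{r}[d_i,e_i]\le Wx^{3/10}. \]
This class contains $x/Q+O(1)$ integers in $(x,2x]$, and the errors add up to at
most $x^{3/10+o(1)}$. Lemma \ref{lem:euler}, with $s=r+1$, $P=1$, and $\rho(n)=n$,
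now gives
\begin{equation}\label{eq:S1}
S_1=(I+o(1))M.
\end{equation}

\subsubsection{The sums $S_2^{(j)}$}
If $L_j(u)$ is prime, then $\lambda_{F_{\nu,j}}(L_j(u))=F_{\nu,j}(0)$, because
$L_j(u)>x$. We expand the other factors as before, now with $d_j=e_j=1$. As $u$
runs over its class modulo $Q$, the number $L_j(u)$ runs over one class modulo
$a_jQ$. This class is reduced, by the coprimality noted above. Also,
$\phi(a_jQ)=a_j\phi(Q)$, since the primes dividing $a_j$ divide $W$. So the number
of $u$ in the class for which $L_j(u)$ is prime is
\begin{equation}\label{eq:count}
\frac{X_j}{\phi(Q)}+O(E(a_jQ)),\qquad\text{where}\quad
X_j:=\frac{\pi(2a_jx+1)-\pi(a_jx+1)}{a_j}\sim\frac{x}{\log x}.
\end{equation}
Here $E(d)$ is the largest deviation, over the reduced classes modulo $d$, of the
number of primes of $(a_jx+1,2a_jx+1]$ in that class from $a_jX_j/\phi(d)$.

The Bombieri--Vinogradov theorem, the Cauchy--Schwarz inequality, and the trivial
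bound $E(d)\ll x/\phi(d)$ give, for any fixed $K_1$ and $K_2$,
\begin{equation}\label{eq:BV}
\sum_{d\le x^{2/5}}\tau(d)^{K_1}E(d)\ll \frac{x}{(\log x)^{K_2}}.
\end{equation}
Each $Q$ arises from at most $\tau(Q)^{2r}$ tuples, and the coefficients are
bounded. Thus the errors in \eqref{eq:count} add up to $o(M)$. We apply Lemma
\ref{lem:euler} to the main terms, with $s=r$, $P=1$, and $\rho=\phi$, and find that
\begin{equation}\label{eq:S2}
S_2^{(j)}=(J_j+o(1))M.
\end{equation}

\subsubsection{The sums $S_3^{(j)}$}
Since $u$ is coprime to $W$, only primes $p$ with $D<p\le x^{2\delta}$ contribute
to $Z(u)$. For such a prime, put $\sigma_p:=\log p/\log x$. Suppose that $p\mid u$.
Pairing each divisor $d$ of $u$ that is coprime to $p$ with $pd$, we get
\[ \lambda_G(u)=\sigma_p\sum_{\substack{d\mid u\\ p\nmid d}}\mu(d)\,
G_{\sigma_p}\Big(\frac{\log d}{\log x}\Big). \]
Moreover, $p$ divides none of $L_1(u),\dots,L_r(u)$. So the contribution of $p$ to
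$S_3^{(j)}$ can be expanded just as $S_2^{(j)}$ was, with three changes: $G$ becomes
$\sigma_pG_{\sigma_p}$, all of the $d_i$ and $e_i$ are coprime to $p$, and the
modulus $Q$ becomes $pQ$. The class of $L_j(u)$ is still reduced, as
$L_j(u)\equiv1\pmod p$.

By \eqref{eq:delta}, we have $a_jpQ\le a_jWx^{7/20}\le x^{2/5}$. Each value of $pQ$
arises from at most $\tau(pQ)^{2r+1}$ choices of $p$ and the tuple. By
\eqref{eq:BV}, the errors add up to $o(M)$ even after summing over $p$. For the
main terms, we use Lemma \ref{lem:euler} with $P=p$. This gives
\[ S_3^{(j)}=M\sum_{D<p\le x^{2\delta}}\frac{\sigma_p^2}{p-1}
\big(\langle G_{\sigma_p},G_{\sigma_p}\rangle J_j+o(1)\big)+o(M), \]
where the $o(1)$ is uniform in $p$. By Mertens' theorem and partial summation,
\[ \sum_{p\le x^{2\delta}}\frac{\sigma_p^2}{p-1}=2\delta^2+o(1). \]
Since $J_j\ge0$, we conclude from \eqref{eq:delta} that
\begin{equation}\label{eq:S3}
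S_3^{(j)}\le\big(2C_0\delta^2J_j+o(1)\big)M\le\big(\tfrac12J_j+o(1)\big)M.
\end{equation}

\subsubsection{Completion of the proof}
Let $N(u)$ be the number of primes among $L_1(u),\dots,L_r(u)$. By \eqref{eq:S1},
\eqref{eq:S2}, and \eqref{eq:S3},
\[ \sum_u\big(N(u)(1-Z(u))-m\big)w(u)
\ge\Big(\frac12\sum_{j=1}^{r}J_j-mI+o(1)\Big)M. \]
As $Y=2m$, the right side is positive for large $x$. Hence $N(u)(1-Z(u))>m$ for
some $u\in(x,2x]$. For this $u$, we must have $Z(u)=0$ and $N(u)>m$. Every prime
factor of $u$ then exceeds $x^{2\delta}\ge u^\delta$. Letting $x\to\infty$ gives
infinitely many such $u$. \qed

\section{Closing remarks}
In Lemma \ref{lem:character}, the base was chosen so as to remove the part of
$\ell_g(p_i)$ that divides $a_i$. If the base is given, we can instead conceal that
part by multiplying by a fixed prime of suitable period. The integers we obtain
are then no longer consecutive, but they stay a bounded distance apart. This leads
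to an analogue of Ford's theorem \cite[Theorem 2]{ford} on clusters of integers
with equal totients.

\begin{thm}\label{thm:clusters}
For each $m\ge2$, there is a constant $C_m$ with the following property. For every
$g\ge2$, there are infinitely many sets of $m$ positive integers that lie in an
interval of length $g^{C_m}$ and on which $\ell_g$ is constant.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:main} to the forms \eqref{eq:forms}, with $mT$ in
place of $m$. The number $A$ now depends on $m$, but not on $g$. Put
$R:=A^2\phi(A)$, so that $R>6$. Bang's theorem \cite{bang} says that for all
$g\ge2$ and $R>6$, there is a prime modulo which $g$ has order exactly $R$. Let $q$
be such a prime. Then $A<R<q<g^R$.

Let $u$ be one of the integers given by the proposition, large enough that
$u^\delta>q$. Then $u$ is coprime to $A$, and $\tau(u)\le T$. For each of the at
least $mT$ indices $i$ for which $p_i:=a_iu+1$ is prime, we can write
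\[ \ell_g(p_i)=\alpha_i\beta_i,\qquad\text{where}\quad \alpha_i\mid A^2
\quad\text{and}\quad \beta_i\mid u. \]
The factors $\alpha_i$ and $\beta_i$ are coprime. By the pigeonhole principle, there
are $m$ indices for which $\beta_i$ takes a common value $\beta$.

For these indices, put $n_i:=qb_ip_i$. The three factors are pairwise coprime. Both
$\ell_g(b_i)$ and $\alpha_i$ divide $R$, since $b_i\mid A$ and $\alpha_i\mid A^2$.
So by \eqref{eq:lcm},
\[ \ell_g(n_i)=\lcm\big(R,\ell_g(b_i),\alpha_i\beta\big)=\lcm(R,\beta), \]
which does not depend on $i$. By \eqref{eq:identity}, we have $n_i=qA^2u+qb_i$. Thus
the $n_i$ are distinct, and they lie in an interval of length $qA<g^{R+A}$. As $u$
can be arbitrarily large, the theorem holds with $C_m:=R+A$.
\end{proof}

\end{document}
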